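\documentclass[aps,pre,onecolumn,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\e}{{\rm e}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{Functional Bethe Ansatz for the open ASEP from Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the functional Bethe Ansatz equations of Lazarescu and Pasquier for the asymmetric simple exclusion process with open boundaries, and of the resulting exact expression for the generating function of the cumulants of the current. We start from the ordinary transfer matrix, with a two-dimensional auxiliary space, and define the Q-operator as the power series which solves the T-Q equation. Its normalised Wronskian is an elliptic function. The unitarity of the bulk and boundary matrices implies that this function has no poles, so that it is constant, and all the other equations follow. The proof uses no infinite-dimensional representation and no q-hypergeometric identity, and it treats all the phases of the system at once.
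\end{abstract}

\maketitle

In the asymmetric simple exclusion process (ASEP), particles hop with a bias along a line, with at most one particle per site. The long-time cumulants of the current are the derivatives at $\mu=0$ of the dominant eigenvalue $E(\mu)$ of a deformed Markov matrix $M_\mu$. On a ring, that eigenvalue was obtained from the Bethe Ansatz in \cite{DL,Prolhac}. For a segment between two reservoirs, a formula of the same shape was conjectured in \cite{LM,GLMV} and derived by Lazarescu and Pasquier \cite{LP}. It has since been applied to the KPZ equation on an interval \cite{BLD}.

The central result of \cite{LP} is the existence of two commuting operators $P$ and $Q$, which commute with $M_\mu$ and satisfy
\begin{equation}
P(x)Q(1/x)=F(x)+\e^{-2\mu}P(qx)Q(q/x)\nonumber
\end{equation}
for an explicit scalar function $F$. They are constructed there from a transfer matrix with an infinite-dimensional auxiliary space. One has to find an R matrix for that space, determine its action on the boundary vectors, and show that the boundary matrices become block triangular at special points. The last two steps are long calculations with basic hypergeometric series, and the authors suggest that they might be simplified. The construction of \cite{VW}, for diagonal boundaries, is also infinite-dimensional. Another approach uses an inhomogeneous T-Q equation \cite{CYSW,KMN}. From that side, Cramp\'e and Nepomechie \cite{CN} recovered the current statistics in the totally asymmetric case, through a second T-Q relation which they checked at low orders but did not prove.

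In this paper, we take the T-Q equation as the definition of $P$. The transfer matrix which appears in it is Sklyanin's \cite{Sklyanin}, and the commutativity of that matrix is the only result on integrable systems that we quote. The Wronskian of $P(x)$ and $P(1/x)$, divided by $F$, is invariant under $x\to qx$. We show that it has no poles, and Liouville's theorem then gives the equation above.

The ingredients of this argument have a history. Solving Baxter's equation and studying the periodic Wronskian of the solutions is the method of Gutzwiller and of Pasquier and Gaudin for the Toda chain \cite{Gutzwiller,PG}; see also \cite{KT,BKP}. The crossing symmetry is classical. The inversion relation at the inhomogeneities underlies \cite{CYSW,KMN}, and its link with scattering matrices is explained in \cite{Vlaar}. The stationary eigenvalue of the transfer matrix is found in \cite{CRV}. The last step, from the Wronskian to an integral equation, is due to Prolhac \cite{Prolhac} and is also used in \cite{LP}. Our contribution is the observation that the inversion relation is enough to make the Wronskian of the open chain constant, so that the infinite-dimensional construction can be dropped.

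In the first section, we establish the properties of the transfer matrix that we need. In the second, we construct $P$ and $Q$, prove the functional equations and obtain $E(\mu)$. The complete statement is collected in section \ref{summary}. Two elementary inductions are left to the appendix.

\section{Transfer matrix of the open ASEP}

We consider $L\geq1$ sites, each with basis $\{0,1\}$, and an asymmetry $0\leq q<1$. The deformed Markov matrix is
\begin{equation}
M_\mu=m_-+\sum_{i=1}^{L-1}m_i+m_+\nonumber
\end{equation}
with
\begin{equation}
m_-=\begin{bmatrix}-\alpha&\gamma\e^{-\mu}\\ \alpha\e^{\mu}&-\gamma\end{bmatrix},\qquad
m_i=\begin{bmatrix}0&0&0&0\\0&-q&1&0\\0&q&-1&0\\0&0&0&0\end{bmatrix},\qquad
m_+=\begin{bmatrix}-\delta&\beta\\ \delta&-\beta\end{bmatrix},\nonumber
\end{equation}
acting respectively on site $1$, on sites $i,i+1$ in basis $\{00,01,10,11\}$, and on site $L$. Until section \ref{nondef}, the boundary rates may be any complex numbers with $\alpha\beta\neq0$.

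Set $\sigma_-=1-q-\alpha+\gamma$ and $\sigma_+=1-q-\beta+\delta$, and define $a,\tilde a,b,\tilde b$ by
\begin{align}
g_-(x)&=\alpha-\sigma_-x-\gamma x^2=\alpha(1-ax)(1-\tilde ax),\nonumber\\
g_+(x)&=\beta-\sigma_+x-\delta x^2=\beta(1-bx)(1-\tilde bx).\nonumber
\end{align}
Note that $g_\pm(-1)=1-q$. The letter $c$ will always run over the four numbers $a,\tilde a,b,\tilde b$. With $(x)_\infty=\prod_{n\geq0}(1-q^nx)$, we put $g(x)=\prod_c(1-cx)$, $G(x)=\prod_c(cx)_\infty$, and
\begin{equation}\label{F}
F(x)=F(1/x)=\frac{(1+x)^L(1+1/x)^L\,(x^2)_\infty(x^{-2})_\infty}{G(x)G(1/x)}.
\end{equation}
Cancelling common factors gives
\begin{equation}\label{r}
r(x)=\frac{F(x)}{F(qx)}=q^{L-1}\Bigl(\frac{1+x}{1+qx}\Bigr)^{2L}\frac{1-x^2}{1-q^2x^2}\prod_c\frac{c-qx}{1-cx},
\qquad \kappa=r(0)=q^{L-1}\frac{\gamma\delta}{\alpha\beta}.
\end{equation}

For now, we assume that the parameters are \emph{generic}: $q>0$, and no $c$ belongs to $\pm q^{\mathbb Z}$. This assumption is removed at the end of section \ref{PQsec}.

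\subsection{Commutation relations}

We add an auxiliary site $0$, joined to site $1$ by a copy $m_0$ of the bulk matrix, and define
\begin{equation}
R_i(x)=1+\frac{1-x}{1-qx}\,m_i,\qquad K_\pm(x)=1+\frac{1-x^2}{g_\pm(x)}\,m_\pm.\nonumber
\end{equation}
Since $m_i^2=-(1+q)m_i$, $m_-^2=-(\alpha+\gamma)m_-$ and $m_+^2=-(\beta+\delta)m_+$, we have the unitarity relations
\begin{equation}\label{unit}
R_i(x)R_i(1/x)=K_\pm(x)K_\pm(1/x)=1.
\end{equation}
These matrices are the standard solutions, for the ASEP, of the Yang-Baxter and reflection equations \cite{CRV}:
\begin{align}
R_i(x)R_{i-1}(xy)R_i(y)&=R_{i-1}(y)R_i(xy)R_{i-1}(x),\label{YBE}\\
R(x/y)K_\pm(x)R(xy)K_\pm(y)&=K_\pm(y)R(xy)K_\pm(x)R(x/y).\label{RE}
\end{align}
In (\ref{RE}), $R$ acts on two sites, $K_-$ on the left one and $K_+$ on the right one. The fugacity is harmless, because it amounts to conjugating $K_-$ by a diagonal matrix whose tensor square commutes with $R$.

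On site $0$ we place the matrix
\begin{equation}\label{Kbar}
\bar K(x)=\frac{1-qx^2}{g_-(x)}\begin{bmatrix}k_0&\gamma\e^{-\mu}/q\\ \alpha\e^\mu&k_1\end{bmatrix},\qquad
k_0=\frac{x(q\rho x-\sigma_-)}{1-q^2x^2},\qquad k_1=\frac{\rho-q\sigma_-x}{1-q^2x^2},
\end{equation}
where $\rho=\alpha-\gamma$. It is chosen so that, with $\lambda=(1-x^2)/(1-qx^2)$,
\begin{equation}\label{dual}
\tr_0\bigl[\bar K(x)R_0(x^2)\bigr]=
\begin{bmatrix}\bar K_{00}+(1-\lambda)\bar K_{11}&q\lambda\bar K_{01}\\ \lambda\bar K_{10}&(1-q\lambda)\bar K_{00}+\bar K_{11}\end{bmatrix}=K_-(x).
\end{equation}
Given inhomogeneities $\theta_1,\dots,\theta_L$, the transfer matrix is
\begin{equation}\label{tdef}\boxed{
t(x)=\tr_0\bigl[\bar K(x)Y_0(x)\bigr],\qquad Y_{i-1}(x)=R_{i-1}(x/\theta_i)\,Y_i(x)\,R_{i-1}(x\theta_i),\qquad Y_L(x)=K_+(x).
}\end{equation}
The matrix $Y_i$ acts on sites $i,\dots,L$. Outside of section \ref{invsec}, we take all the $\theta_i$ equal to $-1$.

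We quote Sklyanin's theorem \cite{Sklyanin}, in the form given in \cite[Secs.~2 and 3]{Vlaar}. \emph{Suppose that $R$, $K_\pm$ and $\bar K$ satisfy (\ref{unit}), (\ref{YBE}), (\ref{RE}) and (\ref{dual}), and that $R(x)$, multiplied by the permutation of its two sites, has an invertible partial transpose for generic $x$. Then}
\begin{equation}\label{comm}
[t(x),t(y)]=0.
\end{equation}
The last hypothesis holds for $q\neq0$: if $R=1+\lambda m$, the determinant in question is $q\lambda^3(1+q-q\lambda)$.

By (\ref{unit}), we have $Y_i(x)Y_i(1/x)=1$ and $Y_i(\pm1)=1$. As $R_0(1)=1$, eq.~(\ref{dual}) gives $t(\pm1)=1$, for any $\theta_i$. Moreover, to first order in $s=(1+x)/(1-q)$, we have $R_i(-x)=1+sm_i$, $R_0(x^2)=1+2sm_0$ and $K_\pm(x)=1+2sm_\pm$. To that order, $Y_0=R_0(x^2)Y_1$, so that $t=K_-Y_1=1+2sM_\mu$. Therefore
\begin{equation}\label{special}\boxed{
t(\pm1)=1,\qquad t'(-1)=\frac{2}{1-q}M_\mu,\qquad t(0)=\e^\mu+\kappa\,\e^{-\mu},
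}\end{equation}
where the value at $0$ is computed in appendix \ref{app0}. In particular, $t(x)$ commutes with $M_\mu$.

\subsection{Crossing symmetry}

The variable $u=qx+1/x$ is invariant under $x\to1/(qx)$. In appendix \ref{appcross}, we show by induction on the number of sites that
\begin{equation}\label{poly}
t(x)=\phi(x)\,\Pi(u),\qquad \phi(x)=\frac{x^{L+2}(1-qx^2)}{(1+qx)^{2L}(1-q^2x^2)\,g(x)},
\end{equation}
where $\Pi$ is a polynomial with matrix coefficients. Comparing with (\ref{r}), we find $\phi(x)=r(x)\phi(1/qx)$, so that
\begin{equation}\label{cross}\boxed{
t(x)=r(x)\,t(1/qx).
}\end{equation}
We also see that $g(x)t(x)$ and $g(x)r(x)$ have no poles in $\mathbb C$ other than $x=\pm1/q$.

\subsection{Inversion relation}
\label{invsec}

For two functions holomorphic near $x=\pm1$, we write $f_1\equiv f_2$ if their difference vanishes at $x=1$ and vanishes to order at least $2L+1$ at $x=-1$. This relation is preserved by $x\to1/x$ and by multiplication by holomorphic functions. By (\ref{r}), we have $r\equiv0$. Let $\langle1|$ be the row vector with all entries equal to $1$. We will show that
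\begin{equation}\label{inv}\boxed{
t(x)\,t(1/x)\equiv1,\qquad\text{and, for }\mu=0,\quad\langle1|\,t(x)\equiv\langle1|.
}\end{equation}

At $x=1$, both statements follow from $t(1)=1$. To treat $x=-1$, take the $\theta_i$ close to $-1$ and such that the $2L+1$ points $-1,\theta_1^{\pm1},\dots,\theta_L^{\pm1}$ are distinct. At $x=\theta_1^{\pm1}$, one of the two factors $R_0$ in $Y_0$ is the identity and the other is $R_0(x^2)$. Since $Y_1$ does not act on site $0$, eq.~(\ref{dual}) gives
\begin{equation}
t(\theta_1)=Y_1(\theta_1)K_-(\theta_1),\qquad t(1/\theta_1)=K_-(1/\theta_1)Y_1(1/\theta_1).\nonumber
\end{equation}
By unitarity, these two matrices are inverses of each other. For $\mu=0$ they both fix $\langle1|$, because all the $R_i$ and $K_\pm$ do.

Now let $1\leq i<L$ and $\zeta=\theta_{i+1}/\theta_i$. Using (\ref{YBE}) once on each side of $Y_{i+1}$, we get
\begin{equation}
R_i(\zeta)\,t(x)=t(x)\big|_{\theta_i\leftrightarrow\theta_{i+1}}\,R_i(\zeta).\nonumber
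\end{equation}
The matrix $R_i(\zeta)$ is invertible and fixes $\langle1|$, so that what we proved for $\theta_1$ holds for every $\theta_i$.

The entries of $t(x)t(1/x)-1$, and those of $\langle1|t(x)-\langle1|$ for $\mu=0$, therefore vanish at all of our $2L+1$ points. They are holomorphic in $x$ and the $\theta_i$ near $-1$. When the $\theta_i$ tend to $-1$, these zeros merge into a zero of order at least $2L+1$, by Hurwitz's theorem. This proves (\ref{inv}).

\section{Q-operator and functional Bethe Ansatz}

In this section, we first solve the T-Q equation and compute the Wronskian of its solutions. We then deduce the decomposition of the two-parameter transfer matrix $P(x)Q(y)$, and finally specialise to the dominant eigenspace. We will twice use the following remark: a function which is invariant under $x\to s/x$ cannot have a simple pole at a point where $x^2=s$. Indeed, the map has derivative $-1$ there, so that it changes the sign of the residue.

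\subsection{T-Q equation}

Assume that $\kappa q^n\neq\e^{2\mu}$ for all $n\geq1$. We define $P(x)=\sum_{n\geq0}P_nx^n$ by
\begin{equation}\label{TP}\boxed{
P(x)=\e^{-\mu}t(x)P(qx)-\e^{-2\mu}r(x)P(q^2x),\qquad P(0)=1.
}\end{equation}
Let $t_n$ and $r_n$ be the Taylor coefficients of $t$ and $r$ at $0$. With the value of $t(0)$ from (\ref{special}), the equation reads
\begin{equation}\label{rec}
(1-q^n)(1-\kappa\e^{-2\mu}q^n)P_n=\sum_{j<n}\bigl(\e^{-\mu}q^jt_{n-j}-\e^{-2\mu}q^{2j}r_{n-j}\bigr)P_j.
\end{equation}
It is empty for $n=0$ and determines $P_n$ uniquely for $n\geq1$. The scalar factor on the left is bounded away from $0$, so that $\|P_n\|\leq A\sum_{j<n}\eta^{n-j}\|P_j\|$ for some constants $A$ and $\eta$, which are locally uniform in the parameters. Hence $\|P_n\|\leq(1+A)^n\eta^n$, and the series converges near $0$. Each $P_n$ is a polynomial in the $t_j$. By (\ref{comm}), the matrices $P(x)$ commute with each other, with $t(y)$ and with $M_\mu$.

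Let us show that $\hat P=GP$ is entire. Since $G(x)=g(x)G(qx)$, it satisfies
\begin{equation}\label{TPhat}
\hat P(x)=\e^{-\mu}g(x)t(x)\hat P(qx)-\e^{-2\mu}g(x)g(qx)r(x)\hat P(q^2x),
\end{equation}
where the coefficients have poles only at $\pm1/q$. This equation extends $\hat P$ from any disc around $0$ to one which is $1/q$ times larger. The extension is holomorphic for $|x|<1/q$, and it is entire provided that it is regular at $\pm1/q$. Now, (\ref{TP}) and $r\equiv0$ give
\begin{equation}\label{local}
P(x)\equiv\e^{-\mu}t(x)P(qx),
\end{equation}
so that $t(1/x)P(x)\equiv\e^{-\mu}P(qx)$ by (\ref{inv}). On the other hand, (\ref{TP}) and (\ref{cross}) give
\begin{equation}
P(x/q)=\e^{-\mu}r(x/q)\bigl[t(1/x)P(x)-\e^{-\mu}P(qx)\bigr].\nonumber
\end{equation}
The poles of $r(x/q)$ at $1$ and $-1$, of orders $1$ and $2L+1$, are cancelled by the bracket. Hence $\hat P$ is entire.

Finally, set $t^{[2]}(x)=\e^{-\mu}F(qx)t(x)$, which is invariant under $x\to1/(qx)$ by (\ref{cross}). Multiplying (\ref{TP}) by $F(qx)$, and then applying that symmetry, we obtain
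\begin{align}
t^{[2]}(x)P(qx)&=F(qx)P(x)+\e^{-2\mu}F(x)P(q^2x),\label{TQ1}\\
t^{[2]}(x)P(1/x)&=F(x)P(1/qx)+\e^{-2\mu}F(qx)P(q/x).\label{TQ2}
\end{align}

\subsection{PQ equation}
\label{PQsec}

We come to the main step. Consider the Wronskian
\begin{equation}
D(x)=P(x)P(1/x)-\e^{-2\mu}P(qx)P(q/x).\nonumber
\end{equation}
Eliminating $t^{[2]}$ between (\ref{TQ1}) and (\ref{TQ2}) gives $F(qx)D(x)=F(x)D(qx)$. The ratio $D/F$ is therefore invariant under $x\to qx$, as well as under $x\to1/x$ and $x\to q/x$.

Since $\hat P$ is entire, $G(x)G(1/x)D(x)$ is holomorphic on $\mathbb C^*$. The poles of $D/F$ can thus only come from the zeros of the numerator in (\ref{F}). Up to powers of $q$, there are four of them: $\pm\sqrt q$, which are simple; $1$, which is double; and $-1$, which has order $2L+2$. But by (\ref{local}) and (\ref{inv}),
\begin{equation}
D(x)\equiv\e^{-2\mu}\bigl[t(x)t(1/x)-1\bigr]P(qx)P(q/x)\equiv0.\nonumber
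\end{equation}
All four poles are therefore at most simple. Each lies at a fixed point of $x\to1/x$ or $x\to q/x$, so that, by our remark, none of them is present.

The function $D/F$ is then holomorphic on $\mathbb C^*$ and invariant under $x\to qx$. It is bounded, and hence constant by Liouville's theorem:
\begin{equation}\label{Wr}\boxed{\boxed{
P(x)P(1/x)-\e^{-2\mu}P(qx)P(q/x)=C\,F(x).
}}\end{equation}
The matrix $C$ does not depend on $x$, and commutes with $P$, $t$ and $M_\mu$.

We can now remove the assumption of genericity. The functions $gt$ and $gr$ depend continuously on $q$ and on the rates. This includes $q=0$: the only factor $1/q$, in $\bar K_{01}$, multiplies the block $(Y_0)_{10}$, which is divisible by $q$ because $R_0$ is upper triangular on site $0$ when $q=0$. By (\ref{rec}) and (\ref{TPhat}), $\hat P$ is continuous in the parameters, locally uniformly in $x$ away from the points $\pm q^{-n}$, $n\geq1$. By the maximum principle, the same holds near those points. So $\hat P$ is always entire, $C=D/F$ is continuous, and our identities pass to the limit. For $q=0$, we only keep those which do not involve $F(qx)$ or a division by $q$. In the same way, $\hat P$ and $C$ are holomorphic in $\mu$.

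\subsection{Decomposition of the two-parameter transfer matrix}

To obtain $Q$, we need to invert $C$. If $C$ is singular, its kernel contains a common eigenvector of the $P(x)$. Let $p(x)$ be the eigenvalue, so that $Gp$ is entire, $p(0)=1$, and $p(x)p(1/x)=\e^{-2\mu}p(qx)p(q/x)$. By Jensen's formula, the average $J(s)$ of $\log|Gp|$ on the circle $|x|=s$ is non-decreasing in $s$. Averaging the logarithm of the modulus of this identity over the unit circle gives
\begin{equation}
-{\rm Re}\,\mu=J(1)-J(q)-\mu_*\geq-\mu_*,\qquad \mu_*=\sum_c\log\max(1,|c|).\nonumber
\end{equation}
Hence $C$ is invertible for ${\rm Re}\,\mu>\mu_*$. In that half-plane $|\kappa\e^{-2\mu}|<1$, so that $P$ is well defined. By analyticity, $C$ is defined and invertible for all but countably many $\mu$.

We set $Q(y)=C^{-1}P(y)$. Equations (\ref{Wr}) and (\ref{TQ2}) become
\begin{equation}\label{PQ}\boxed{
P(x)Q(1/x)=F(x)+\e^{-2\mu}P(qx)Q(q/x)
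}\end{equation}
and
\begin{equation}\label{TQ}\boxed{
t^{[2]}(x)Q(1/x)=F(x)Q(1/qx)+\e^{-2\mu}F(qx)Q(q/x).
}\end{equation}

The transfer matrices $t^{[k]}$ with a $k$-dimensional auxiliary space are generated from $t^{[2]}$ by the fusion hierarchy \cite{MN,YNZ}, which we take as their definition. In the normalisation of \cite{LP}, it reads $t^{[0]}=0$, $t^{[1]}=F$ and
\begin{equation}
t^{[k]}(x)\,t^{[2]}(q^{k-1}x)=F(q^{k-1}x)\,t^{[k+1]}(x)+\e^{-2\mu}F(q^kx)\,t^{[k-1]}(x).\nonumber
\end{equation}
Equations (\ref{TQ}) and (\ref{TQ1}), taken at $q^{k-1}x$, say that the two sequences $Q(q^{1-k}/x)$ and $\e^{-2k\mu}P(q^kx)$ solve this linear recursion in $k$. So does $P(x)Q(q^{1-k}/x)-\e^{-2k\mu}P(q^kx)Q(q/x)$, which equals $0$ for $k=0$ and $F(x)$ for $k=1$. Therefore, for all $k\geq1$,
\begin{equation}\label{PQk}\boxed{\boxed{
P(x)Q(q^{1-k}/x)=t^{[k]}(x)+\e^{-2k\mu}P(q^kx)Q(q/x).
}}\end{equation}

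To recover $M_\mu$, we expand (\ref{TP}) to first order at $x=-1$, where $r$ does not contribute. By (\ref{special}),
\begin{equation}\label{MP}
P(-q)=\e^\mu P(-1),\qquad M_\mu P(-q)=\frac{1-q}{2}\bigl[\e^\mu P'(-1)-qP'(-q)\bigr].
\end{equation}
Wherever $P(-1)$ is invertible, this can be written as
\begin{equation}\label{MQ}\boxed{
M_\mu=\frac{1-q}{2}\frac{d}{dx}\log\frac{P(x)}{P(qx)}\bigg|_{x=-1}=\frac{1-q}{2}\frac{d}{dx}\log\frac{Q(q/x)}{Q(1/x)}\bigg|_{x=-1}.
}\end{equation}

\subsection{Non-deformed case}
\label{nondef}

From now on, $\alpha,\beta>0$ and $\gamma,\delta\geq0$. We label the roots so that $a,b\geq0\geq\tilde a,\tilde b>-1$. The process is irreducible, so that $0$ is a simple eigenvalue of $M_0$, with left eigenvector $\langle1|$. For small $\mu$, it continues analytically into the simple eigenvalue $E(\mu)$, which is the dominant one for real $\mu$, and so does its eigenvector. Every matrix which commutes with $M_\mu$ acts on that eigenvector as a scalar.

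Let us show that, for $\mu=0$,
\begin{equation}\label{stat}
\langle1|\,t(x)=\bigl(1+r(x)\bigr)\langle1|.
\end{equation}
By continuity, we may take generic parameters. The function $(1+r)/\phi=1/\phi(x)+1/\phi(1/qx)$ is invariant under $x\to1/(qx)$. Its only possible poles in $\mathbb C^*$ are simple and lie at the fixed points $qx^2=1$, so that it has none, and is a polynomial in $u$. By (\ref{poly}), the entries of $\langle1|(t-1-r)/\phi$ are then polynomials in $u$. Their degree is at most $L+1$, because $t(0)=1+r(0)$ and $\phi\sim x^{L+2}$ at $0$. By (\ref{inv}), they have a zero of order $2L+1>L+1$ at $x=-1$, where $du/dx\neq0$. They therefore vanish, which proves (\ref{stat}).

Assume that $\kappa q^n\neq1$ for $n\geq1$, so that $P$ is defined near $\mu=0$. From here on, $P$ and $C$ denote the eigenvalues associated with $E(\mu)$. By (\ref{stat}), the constant $1$ solves (\ref{TP}) for $\mu=0$. By uniqueness and (\ref{Wr}),
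\begin{equation}\label{mu0}\boxed{
P(x)=1\quad\text{and}\quad C=0\qquad\text{for }\mu=0.
}\end{equation}

\subsection{Integral equation for the dominant eigenvalue}

Let $\Gamma=\{0\}\cup\{q^nc:n\geq0\}$, and let $\Gamma^{-1}$ be its image under $x\to1/x$. We call the rates \emph{regular} if $\Gamma\cap\Gamma^{-1}=\emptyset$ and $\kappa q^n\neq1$ for all $n\geq1$, and we assume that they are.

All the contours below enclose $\Gamma$ and leave $\Gamma^{-1}$ outside. For $x\notin\Gamma\cup\Gamma^{-1}$, define
\begin{equation}\label{X}
X[W](x)=\oint\frac{dz}{2\pi i z}\,W(z)\,\mathcal K(x,z),\qquad
\mathcal K(x,z)=2\sum_{j\geq1}\Bigl(\frac{q^jx}{z-q^jx}+\frac{q^jz}{x-q^jz}\Bigr),
\end{equation}
where the contour also encloses the poles $z=q^jx$ and leaves the poles $z=q^{-j}x$ outside. If $a,b<1$ and $|x|=1$, all the contours can be taken to be the unit circle, and the kernel takes the form used in \cite{GLMV,LP}:
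\begin{equation}
\mathcal K(x,z)=2\sum_{k\geq1}\frac{q^k}{1-q^k}\Bigl((x/z)^k+(z/x)^k\Bigr).\nonumber
\end{equation}

By (\ref{mu0}), $f=\log P$ is a power series in $\mu$ with no constant term. Since $GP$ is entire and $P(0)=1$, its coefficients are holomorphic on $\mathbb C\setminus\Gamma^{-1}$ and vanish at $x=0$. The same is true of $\psi(x)=f(x)-f(qx)$. We set
\begin{equation}
B=-\e^{2\mu}C,\qquad W(x)=-\mu-\tfrac12\psi(x)-\tfrac12\psi(1/x).\nonumber
\end{equation}
Dividing (\ref{Wr}) by $\e^{-2\mu}P(qx)P(q/x)$ gives $\e^{-2W(x)}=1-BF(x)\,\e^{-f(qx)-f(q/x)}$.

The integrals of $W$ can be computed by residues, order by order in $\mu$. The term $\psi(z)$ is holomorphic inside the contour and vanishes at $0$, while $\psi(1/z)$ is holomorphic outside and vanishes at infinity. In (\ref{X}), the first fraction picks out the value of $\psi(z)$ at $z=q^jx$, and the second that of $\psi(1/z)$ at $z=q^{-j}x$. The constant contributes to neither. Hence
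\begin{equation}
X[W](x)=-\sum_{j\geq1}\bigl[\psi(q^jx)+\psi(q^j/x)\bigr]=-f(qx)-f(q/x),\nonumber
\end{equation}
and we obtain
\begin{equation}\label{WW}\boxed{\boxed{
W(x)=-\frac12\log\Bigl(1-BF(x)\,\e^{X[W](x)}\Bigr).
}}\end{equation}

In the integral of $W(z)/z$, only the constant $-\mu$ contributes. Next, (\ref{WW}) shows that $W$ has at least a double zero at $-1$, so that in the integral of $W(z)/(1+z)^2$ we are free to move the contour and enclose $-1$. Only $-\frac12\psi(z)$ then contributes, and it gives $-\frac12\psi'(-1)$. Since $E(\mu)=\frac{1-q}{2}\psi'(-1)$ by (\ref{MP}), we have
\begin{equation}\label{muE}\boxed{\boxed{
\mu=-\oint\frac{dz}{2\pi i z}\,W(z),\qquad E(\mu)=-(1-q)\oint\frac{dz}{2\pi i(1+z)^2}\,W(z).
}}\end{equation}

At first order in $\mu$, (\ref{WW}) and (\ref{muE}) give $B'(0)\oint\frac{dz}{2\pi iz}F(z)=-2$, so that $B'(0)\neq0$. The analytic function $B(\mu)$ is therefore a local coordinate at $\mu=0$, and we can expand everything in powers of $B$. Equation (\ref{WW}) expresses each coefficient of $W$ in terms of the previous ones, so that it determines $W$. The two series (\ref{muE}) converge for small $B$, since $\mu$ and $E$ are analytic in $B$.

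\subsection{Summary}
\label{summary}

We have proved the following, for every $L\geq1$.

\emph{(a) Let $0<q<1$, and let the boundary rates be complex, with $\alpha\beta\neq0$. For every $\mu$ outside of a countable set, which does not meet the half-plane ${\rm Re}\,\mu>\mu_*$, there are matrices $P(x)$ and $Q(y)$, with $P(0)=1$ and with $GP$ and $GQ$ entire, which commute with each other and with $M_\mu$. They satisfy the PQ equation (\ref{PQ}), the T-Q equation (\ref{TQ}), and the decomposition (\ref{PQk}) for all $k\geq1$. They give $M_\mu$ through (\ref{MP}) and (\ref{MQ}). For $q=0$, the same holds with (\ref{TP}) in place of (\ref{TQ}) and (\ref{PQk}).}

\emph{(b) Let $0\leq q<1$, $\alpha,\beta>0$ and $\gamma,\delta\geq0$, with regular rates. Let $W$ be the unique solution of (\ref{WW}) as a power series in $B$. Then, for $\mu$ near $0$, the dominant eigenvalue $E(\mu)$ of $M_\mu$ is obtained by eliminating $B$ between the two equations (\ref{muE}).}

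The rates which are not regular lie on the hypersurfaces where one of $a^2q^n$, $abq^n$, $b^2q^n$ or $\kappa q^{n+1}$ equals $1$, for some $n\geq0$. There, as with the continuation in $a$ and $b$ used in \cite{LP}, the formula is to be read as a limit. That limit exists and gives the cumulants, because the Taylor coefficients of a simple eigenvalue are continuous in the rates, and regular rates are dense.

By (\ref{rec}), a solution of the T-Q equation which is holomorphic at $0$ is determined by its value there, and (\ref{PQ}) then fixes the normalisation of $Q$. Our operators are therefore those of \cite{LP}, and $P(x)Q(y)$ is the two-parameter transfer matrix of that paper. We have not rederived its matrix product representation, which is the tool that the present argument replaces.

\section{Conclusion}

We have obtained the functional Bethe Ansatz of the open ASEP, and the cumulants of its current, from the two-dimensional transfer matrix alone. The function $F$, including its factor $(x^2)_\infty(x^{-2})_\infty$, is the solution of $F(x)=r(x)F(qx)$ with the symmetry $x\to1/x$, where $r$ is the scalar in the crossing relation. The PQ equation expresses the fact that $t(x)t(1/x)-1$ vanishes at $x=\pm1$ to almost the same order as $F$. Since part (a) allows complex rates, it also applies to the XXZ chain with non-diagonal boundaries, through the usual change of basis.

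The totally asymmetric case $q=\gamma=\delta=0$ is particularly simple. There, $P=\e^{-\mu}t$, and (\ref{Wr}) reduces to
\begin{equation}
t(x)\,t(1/x)=1-BF(x).\nonumber
\end{equation}
After multiplication by $x^L(x-a)(x-b)$ and the change $x\to-x$, this takes the form of the second T-Q relation proposed in \cite{CN}.

Only sections \ref{nondef} and beyond are specific to the dominant eigenvalue. An expansion around another eigenvalue of $M_0$ would require the zeros of the corresponding $P$, for which we have no closed description.

\appendix

\section{Two inductions on the number of sites}

In this appendix, all the $\theta_i$ are equal to $-1$. An operator $Z$ acting on sites $i,\dots,L$ is written as a $2\times2$ matrix on site $i$, with blocks $Z_{00},Z_{01},Z_{10},Z_{11}$ acting on the following sites.

\subsection{Value at the origin}
\label{app0}

We claim that
\begin{equation}
Y_i(0)=\begin{bmatrix}A_i&1\\ \nu_i&0\end{bmatrix},\qquad \nu_i=q^{L-i}\delta/\beta,\nonumber
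\end{equation}
for some operator $A_i$. This is true for $Y_L(0)=1+m_+/\beta$. The matrix $R_i(0)=1+m_i$ fixes $|00\rangle$ and $|11\rangle$, sends $|10\rangle$ to $|01\rangle$, and sends $|01\rangle$ to $(1-q)|01\rangle+q|10\rangle$. With $A=A_{i+1}$ and $\nu=\nu_{i+1}$, the product $R_i(0)Y_{i+1}(0)R_i(0)$ therefore acts on sites $i,i+1$ as
\begin{align}
|10\rangle&\to|00\rangle,&|00\rangle&\to A|00\rangle+(1-q)\nu|01\rangle+q\nu|10\rangle,\nonumber\\
|11\rangle&\to|01\rangle,&|01\rangle&\to(1-q)|00\rangle+qA|01\rangle+q\nu|11\rangle,\nonumber
\end{align}
which proves the claim. As $\bar K_{00}(0)=0$, we get $t(0)=\bar K_{10}(0)+\bar K_{01}(0)\nu_0=\e^\mu+\kappa\e^{-\mu}$.

\subsection{Polynomial structure}
\label{appcross}

Recall that $u=qx+1/x$. Set $w=1/x-x$ and $v=u^2-(1+q)^2=w(1-q^2x^2)/x$, and write $\tr^q_iZ=Z_{00}+qZ_{11}$ for the weighted trace on site $i$. We claim that
\begin{equation}
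\hat Y_i=\frac{g_+(x)}{x}\Bigl(\frac{(1+qx)^2}{x}\Bigr)^{L-i}Y_i(x)=S_i+wZ_i,\nonumber
\end{equation}
where $S_i$ and $Z_i$ are polynomials in $u$, $S_i$ acts only on the sites after $i$, and $\tr^q_iZ_i=0$. For $i=L$, this holds with
\begin{equation}
S_L=\frac{\beta-\delta}{1+q}\,u-\sigma_+,\qquad Z_L=m_++\frac{\delta+q\beta}{1+q}.\nonumber
\end{equation}

For the inductive step, write $S=S_{i+1}$, $Z=Z_{i+1}$ and $m=m_i$. The matrix $m=-\bigl(|01\rangle-|10\rangle\bigr)\bigl(q\langle01|-\langle10|\bigr)$ has rank one, and $mZm=-(\tr^q_{i+1}Z)\,m=0$. Also, $S$ commutes with $m$, and $m^2=-(1+q)m$. Hence
\begin{align}
\hat Y_i&=x^{-1}\bigl[1+qx+(1+x)m\bigr](S+wZ)\bigl[1+qx+(1+x)m\bigr]\nonumber\\
&=\frac{(1+qx)^2}{x}(S+wZ)+w\bigl[(1-q)Sm+(u+1+q)(mZ+Zm)\bigr].\nonumber
\end{align}
The matrix $\bar m=m+q/(1+q)$ satisfies $\tr^q_i\bar m=0$. Expressing $m$ in terms of $\bar m$, we obtain the claim with
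\begin{equation}
S_i=\Bigl(\frac{1+q^2}{1+q}\,u+2q\Bigr)S+\frac{1-q}{1+q}\,vZ,\qquad
Z_i=(1-q)S\bar m+(u+1+q)(\bar mZ+Z\bar m).\nonumber
\end{equation}

It remains to take the trace against $\bar K$. From (\ref{Kbar}), we have $k_1-qk_0=\rho$ and $(1-q^2x^2)(k_0+k_1)=x\bigl(\rho u-(1+q)\sigma_-\bigr)$. With $S=S_0$ and $Z=Z_0$, so that $Z_{00}=-qZ_{11}$, this gives
\begin{equation}
\tr_0\bigl[\bar K\hat Y_0\bigr]=\frac{x(1-qx^2)}{(1-q^2x^2)\,g_-(x)}\Bigl[\bigl(\rho u-(1+q)\sigma_-\bigr)S+v\Bigl(\rho Z_{11}+\alpha\e^\mu Z_{01}+\frac{\gamma\e^{-\mu}}{q}Z_{10}\Bigr)\Bigr].\nonumber
\end{equation}
The bracket is a polynomial in $u$. Dividing by the scalar factor in $\hat Y_0$, and using $g_-g_+=\alpha\beta g$, we obtain (\ref{poly}).

\begin{thebibliography}{99}
\bibitem{DL} B. Derrida and J. L. Lebowitz, \emph{Exact large deviation function in the asymmetric exclusion process}, Phys. Rev. Lett. \textbf{80}, 209 (1998).
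\bibitem{Prolhac} S. Prolhac, \emph{Tree structures for the current fluctuations in the exclusion process}, J. Phys. A \textbf{43}, 105002 (2010).
\bibitem{LM} A. Lazarescu and K. Mallick, \emph{An exact formula for the statistics of the current in the TASEP with open boundaries}, J. Phys. A \textbf{44}, 315001 (2011).
\bibitem{GLMV} M. Gorissen, A. Lazarescu, K. Mallick and C. Vanderzande, \emph{Exact current statistics of the asymmetric simple exclusion process with open boundaries}, Phys. Rev. Lett. \textbf{109}, 170601 (2012).
\bibitem{LP} A. Lazarescu and V. Pasquier, \emph{Bethe Ansatz and Q-operator for the open ASEP}, J. Phys. A \textbf{47}, 295202 (2014), arXiv:1403.6963.
\bibitem{BLD} G. Barraquand and P. Le Doussal, \emph{Large time cumulants of the KPZ equation on an interval}, arXiv:2504.18292.
\bibitem{VW} B. Vlaar and R. Weston, \emph{A Q-operator for open spin chains I: Baxter's TQ relation}, arXiv:2001.10760.
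\bibitem{CYSW} J. Cao, W.-L. Yang, K. Shi and Y. Wang, \emph{Off-diagonal Bethe ansatz solutions of the anisotropic spin-1/2 chains with arbitrary boundary fields}, Nucl. Phys. B \textbf{877}, 152 (2013).
\bibitem{KMN} N. Kitanine, J.-M. Maillet and G. Niccoli, \emph{Open spin chains with generic integrable boundaries: Baxter equation and Bethe ansatz completeness from SOV}, arXiv:1401.4901.
\bibitem{CN} N. Cramp\'e and R. I. Nepomechie, \emph{Equivalent T-Q relations and exact results for the open TASEP}, arXiv:1806.07748.
\bibitem{Sklyanin} E. K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21}, 2375 (1988).
\bibitem{Gutzwiller} M. C. Gutzwiller, \emph{The quantum mechanical Toda lattice II}, Ann. Phys. \textbf{133}, 304 (1981).
\bibitem{PG} V. Pasquier and M. Gaudin, \emph{The periodic Toda chain and a matrix generalization of the Bessel function recursion relations}, J. Phys. A \textbf{25}, 5243 (1992).
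\bibitem{KT} K. K. Kozlowski and J. Teschner, \emph{TBA for the Toda chain}, arXiv:1006.2906.
\bibitem{BKP} O. Babelon, K. K. Kozlowski and V. Pasquier, \emph{Solution of Baxter equation for the $q$-Toda and Toda$_2$ chains by NLIE}, arXiv:1804.01749.
\bibitem{Vlaar} B. Vlaar, \emph{Boundary transfer matrices and boundary quantum KZ equations}, J. Math. Phys. \textbf{56}, 071705 (2015), arXiv:1408.3364.
\bibitem{CRV} N. Cramp\'e, E. Ragoucy and M. Vanicat, \emph{Integrable approach to simple exclusion processes with boundaries. Review and progress}, J. Stat. Mech. P11032 (2014), arXiv:1408.5357.
\bibitem{MN} L. Mezincescu and R. I. Nepomechie, \emph{Fusion procedure for open chains}, J. Phys. A \textbf{25}, 2533 (1992).
\bibitem{YNZ} W.-L. Yang, R. I. Nepomechie and Y.-Z. Zhang, \emph{Q-operator and T-Q relation from the fusion hierarchy}, arXiv:hep-th/0511134.
\end{thebibliography}

\end{document}
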